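\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\I}{\mathrm{I}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title[Spectra of unit interval graphs]{The inverse eigenvalue problem for\\ arbitrary unit interval graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the spectra of the real symmetric matrices whose graph is a given unit interval graph. The edges that join the first and the last vertex of each maximal clique form a union of paths, and a spectrum is realized by the graph exactly when it is realized by these paths. This amounts to explicit majorization inequalities for the multiplicities. The proof uses the coordinates that diagonalize the Toda flow in the presence of multiple eigenvalues, and it parametrizes all the solutions. As an application, we find the unit interval graphs all of whose matrices have the strong spectral property.
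\end{abstract}
\maketitle

\section{Introduction}

A classical theorem on Jacobi matrices says that the spectra of $n\times n$ real symmetric tridiagonal matrices with nonzero subdiagonal entries are exactly the sets of $n$ distinct real numbers (see \cite{Ha}). The inverse eigenvalue problem of a graph asks for the corresponding statement for other patterns. Given a graph $G$ on $\{1,\dots,n\}$, one wants to know the spectra of the matrices in
\[
\cS(G)=\{X=X^T\in\R^{n\times n}\,|\, \text{for } i\neq j,\ X_{ij}\neq 0\Longleftrightarrow ij\text{ is an edge of }G\}.
\]
These spectra are said to be realized by $G$. Every graph realizes every simple spectrum, so the question is one about multiple eigenvalues; the monograph \cite{HLS} surveys it.

Complete answers are scarce. Besides paths, they include cycles \cite{Fe}, complete graphs \cite{BL}, generalized stars \cite{JLS}, linear trees \cite{JW}, and graphs with at most five vertices \cite{BB}. Lin, Oblak and \v{S}migoc \cite{LOS2} studied clique paths, which are obtained by gluing complete graphs in a row at distinct cut vertices. They solved the problem for a subfamily that contains lollipops and generalized barbells.

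Paths, complete graphs and clique paths are all \emph{unit interval graphs}, that is, intersection graphs of intervals of equal length. If the intervals are numbered from left to right, then
\begin{equation}\label{eq:staircase}
i\leq k<l\leq j\ \text{ and }\ ij\text{ is an edge}\quad\Longrightarrow\quad kl\text{ is an edge}.
\end{equation}
We always use such a numbering. The matrices in $\cS(G)$ are then the symmetric matrices that fill a staircase around the diagonal, and the number of staircases of size $n$ is the $n$-th Catalan number. For this class the largest possible multiplicity of an eigenvalue is known \cite{HCY}, and some subfamilies are known to realize spectra with only two distinct values \cite{AF}.

In this paper we solve the inverse eigenvalue problem for every unit interval graph. To state the answer, note that by \eqref{eq:staircase} the maximal cliques with at least two vertices are intervals of integers,
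\[
[a_1,b_1],\dots,[a_m,b_m],\qquad a_1<\cdots<a_m,\quad b_1<\cdots<b_m.
\]
We call the edges $a_sb_s$ the \emph{corners} of $G$. A vertex is the smaller end of at most one corner, and the larger end of at most one. Hence the spanning subgraph $F\subset G$ whose edges are the corners is a disjoint union of increasing paths, some of which may be single vertices. We call these paths the \emph{chains} of $G$, and we denote their numbers of vertices by $\nu_1\geq\cdots\geq\nu_{n-m}$.

\begin{theorem}\label{thm:main}
Let $G$ be a unit interval graph on $n$ vertices. Let $\sigma$ be a multiset of $n$ real numbers whose distinct values have multiplicities $\mu_1\geq\cdots\geq\mu_q$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $G$ realizes $\sigma$.
\item $F$ realizes $\sigma$.
\item For $t=1,\dots,q$,
\begin{equation}\label{eq:majorization}
\mu_1+\cdots+\mu_t\leq\sum_r\min(\nu_r,t).
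\end{equation}
\end{enumerate}
\end{theorem}

In particular, neither the values of the eigenvalues nor the order in which the multiplicities appear on the real line plays any role. We single out three consequences, the second of which completes the solution for clique paths begun in \cite{LOS2}.

\begin{corollary}\label{cor:families}\leavevmode
\begin{enumerate}[\rm(1)]
\item For a unit interval graph $G$, the least number of distinct eigenvalues of a matrix in $\cS(G)$ is $\nu_1$.
\item A clique path with $m$ cliques realizes exactly the spectra with at least $m+1$ distinct values.
\item For $1\leq k<n$, the $k$-th power of the path on $n$ vertices realizes exactly the spectra whose multiplicities are at most $k$.
\end{enumerate}
\end{corollary}

Edges are usually added to a realization by means of a transversality condition, the strong spectral property \cite{BF}. This cannot give Theorem \ref{thm:main}, since we shall meet realizable spectra for which no realization has that property. We rely instead on an idea of Mart\'inez Torres and Tomei \cite{MT2}. Let $\cO$ be the set of real symmetric matrices with spectrum $\sigma$, and let $\kappa(L)$ be the orthogonal factor in the $\mathrm{QR}$ factorization of $L$. For $\Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_n)\in\cO$ they consider
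\[
\Psi_\Lambda(L)=\kappa(L)^T\Lambda\,\kappa(L),\qquad L\text{ unit lower triangular}.
\]
They remove the redundancy caused by multiple eigenvalues by setting $L_{ij}=0$ when $i>j$ and $\lambda_i=\lambda_j$. The result is a chart of $\cO$ in which the Toda flow reads $L'_{ij}=(\lambda_i-\lambda_j)L_{ij}$.

We keep only the unstable coordinates of this chart. A position $(i,j)$ is an \emph{ascent} of $\Lambda$ if $i>j$ and $\lambda_i>\lambda_j$. Let $\nn^\Lambda$ be the space of matrices supported on the ascents, and let $\cO_G\subset\cO$ consist of the matrices whose off-diagonal entries vanish outside the edges of $G$. We put
\[
\rL^\Lambda_+=\I+\nn^\Lambda,\qquad \cC^\Lambda=\Psi_\Lambda(\rL^\Lambda_+)\cap\cO_G,
\]
and we call $\cC^\Lambda$ a \emph{cell}. We say that $\Lambda$ is \emph{admissible} if its entries increase strictly along every chain.

\begin{theorem}\label{thm:cells}
The cells $\cC^\Lambda$, for $\Lambda\in\cO$ diagonal, partition $\cO_G$. Each of them is the image of an injective real analytic map defined on $\R^d$, where $d$ is the number of edges of $G$ that are ascents of $\Lambda$.

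If $\Lambda$ is admissible, then $\cS(G)\cap\cC^\Lambda$ is open and dense in $\cC^\Lambda$. Otherwise some corner entry vanishes identically on $\cC^\Lambda$.
\end{theorem}

Theorem \ref{thm:cells} parametrizes all the solutions of the inverse problem. Its first half has close precedents. It is the counterpart for symmetric matrices of Tymoczko's affine paving of semisimple Hessenberg varieties \cite{Ty} (see also \cite{Pr}). Isospectral staircase matrices were studied by means of the Toda flow in \cite{AB,MT1} for simple spectrum, and in \cite{M} for tridiagonal matrices with arbitrary spectrum. The new point is the second half: as soon as the corner entries can be made nonzero in a cell, so can all the other entries of the staircase.

Recall that $X\in\cS(G)$ has the \emph{strong spectral property} (SSP) if no nonzero symmetric matrix that vanishes on the diagonal and on the edges of $G$ commutes with $X$. Lin, Oblak and \v{S}migoc \cite{LOS1} asked for the graphs all of whose matrices have the SSP, and they found the trees of this kind. Theorem \ref{thm:main} leads to the answer for unit interval graphs. We write $i\prec j$ if $i<j$ and $ij$ is not an edge. A chain $D$ \emph{precedes} a chain $C$ if $\min D\prec\min C$ and $\max D\prec\max C$.

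\begin{theorem}\label{thm:ssp}
Let $G$ be a unit interval graph. All matrices in $\cS(G)$ have the SSP if and only if no chain of $G$ precedes another one.
\end{theorem}

By contrast with Theorem \ref{thm:main}, it is NP-hard to decide whether a spectrum has a realization with the SSP, even for clique paths (Proposition \ref{pro:hard}). Theorem \ref{thm:main} remains true, with the same inequalities, for complex and quaternionic Hermitian matrices.

\section{Toda cells and realizable spectra}\label{sec:spectra}

Scalars are real until Section \ref{ssec:hermitian}. We first explain why the maps $\Psi_\Lambda$ are suited to staircases. We then deduce Theorem \ref{thm:main} from Theorem \ref{thm:cells}, whose proof is postponed to Section \ref{sec:cells}.

\medskip

Let $\rU$ be the group of upper triangular matrices with positive diagonal entries. An invertible matrix $L$ has a unique factorization $L=\kappa(L)R$ with $\kappa(L)$ orthogonal and $R\in\rU$. The columns of $\kappa(L)$ are obtained from those of $L$ by the Gram--Schmidt process. Since $\kappa(L)=LR^{-1}$,
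\begin{equation}\label{eq:two-conjugations}
\Psi_\Lambda(L)=R\,(L^{-1}\Lambda L)\,R^{-1}.
\end{equation}
Thus the symmetric matrix $\Psi_\Lambda(L)$ is conjugate under $\rU$ to a lower triangular matrix with diagonal $\Lambda$. This identity underlies the bidiagonal coordinates of Leite, Saldanha and Tomei \cite{LST}, and their extensions in \cite{MT1,M}.

The Hessenberg space of $G$ is
\[
\rH=\{Y\in\R^{n\times n}\,|\,Y_{ij}=0\text{ if }j\prec i\},
\]
so that $\cO_G=\cO\cap\rH$. Condition \eqref{eq:staircase} can be restated as
\begin{equation}\label{eq:order}
l\leq j\prec i\leq k\quad\Longrightarrow\quad l\prec k.
\end{equation}
The next fact is standard. It is the reason why the $\mathrm{QR}$ iteration preserves staircases \cite{AG}.

\begin{proposition}\label{pro:corners}
If $Y\in\rH$ and $R\in\rU$, then $RYR^{-1}\in\rH$. For every corner $ab$, with $a<b$,
\[
(RYR^{-1})_{ba}=R_{bb}\,Y_{ba}\,R_{aa}^{-1}.
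\]
\end{proposition}

\begin{proof}
The entry $(RYR^{-1})_{ij}$ is the sum of the terms $R_{ik}Y_{kl}(R^{-1})_{lj}$ with $k\geq i$ and $l\leq j$. If $j\prec i$, they all vanish by \eqref{eq:order}. If $[j,i]$ is a maximal clique, then $l\prec k$ unless $(k,l)=(i,j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:cells}, condition (i) holds if and only if $\cO$ contains an admissible diagonal matrix. Distinct numbers can always be sorted increasingly along a chain, so this is equivalent to the following.
\begin{itemize}
\item[$(*)$] The multiset $\sigma$ can be split into parts of sizes $\nu_1,\dots,\nu_{n-m}$, none of which contains a repeated value.
\end{itemize}
A matrix in $\cS(F)$ is a direct sum, over the chains, of tridiagonal matrices with nonzero subdiagonal entries. Hence (ii) is equivalent to $(*)$, by the theorem on Jacobi matrices quoted in the Introduction.

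Finally, $(*)$ says that there is a matrix of zeros and ones with row sums $\nu_r$ and column sums $\mu_t$. Both lists add up to $n$. By the Gale--Ryser theorem \cite{Ga,Ry}, such a matrix exists if and only if the inequalities \eqref{eq:majorization} hold.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:families}]
Condition $(*)$ requires $\nu_1$ distinct values. The multiplicities
\begin{equation}\label{eq:conjugate}
\nu'_t=\#\{r\,|\,\nu_r\geq t\},\qquad t=1,\dots,\nu_1,
\end{equation}
satisfy \eqref{eq:majorization} with equality, and this proves (1).

In a clique path $b_s=a_{s+1}$. One chain has $m+1$ vertices and the others have one, so (2) is a restatement of $(*)$.

The maximal cliques of the $k$-th power of a path are the intervals $[s,s+k]$, so its chains are the $k$ residue classes modulo $k$. Thus $(*)$ forces $\mu_1\leq k$. Conversely, if $\mu_1\leq k$, then the weakly increasing arrangement of $\sigma$ is admissible.
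\end{proof}

\begin{example}
Let $G$ have maximal cliques $[1,3]$ and $[2,4]$, and let $\sigma=\{0,0,1,1\}$. The only admissible matrix is $\Lambda=\mathrm{diag}(0,0,1,1)$. Here $L^{-1}\Lambda L=\Lambda+L-\I$ for all $L\in\rL^\Lambda_+$, so $\cC^\Lambda$ is the image of the matrices
\[
L=\begin{pmatrix}1&0&0&0\\0&1&0&0\\x&y&1&0\\0&z&0&1\end{pmatrix},\qquad x,y,z\in\R.
\]
For $(x,y,z)=(1,1,2)$ the columns of $\kappa(L)$ are the normalizations of $(1,0,1,0)$, $(-1,2,1,4)$, $(-5,-1,5,-2)$ and $(0,-2,0,1)$, and
\[
\Psi_\Lambda(L)=\begin{pmatrix}
\frac12&\frac{1}{2\sqrt{11}}&\frac{5}{\sqrt{110}}&0\\[3pt]
\frac{1}{2\sqrt{11}}&\frac{17}{22}&-\frac{3}{11\sqrt{10}}&\frac{4}{\sqrt{110}}\\[3pt]
\frac{5}{\sqrt{110}}&-\frac{3}{11\sqrt{10}}&\frac{29}{55}&-\frac{2}{5\sqrt{11}}\\[3pt]
0&\frac{4}{\sqrt{110}}&-\frac{2}{5\sqrt{11}}&\frac15
\end{pmatrix}\in\cS(G).
\]
The positions $(2,1)$ and $(4,3)$ have been filled although they are not ascents.
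\end{example}

\begin{example}
Let $G$ have maximal cliques $[1,3]$, $[2,5]$, $[3,6]$, $[5,7]$ and $[6,8]$. Its chains are $\{1,3,6,8\}$, $\{2,5,7\}$ and $\{4\}$, and \eqref{eq:majorization} reduces to
\[
\mu_1\leq3,\qquad\mu_1+\mu_2\leq5,\qquad\mu_1+\mu_2+\mu_3\leq7.
\]
Every spectrum with multiplicities $3,2,2,1$ is realized, and none with multiplicities $3,3,1,1$ is. So the largest multiplicity and the number of distinct eigenvalues do not decide realizability.
\end{example}

\begin{remark}
The order of the multiplicities does matter in two neighboring classes of graphs. The star $K_{1,3}$ is an interval graph, and it allows a double eigenvalue only in the middle of the spectrum. The cycle on five vertices is an intersection graph of circular arcs of equal length, and it allows the ordered multiplicities $(2,2,1)$ but not $(2,1,2)$. See \cite{BB,Fe}.
\end{remark}

\section{The zero pattern of a cell}\label{sec:cells}

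We prove a more detailed version of Theorem \ref{thm:cells}. Its first item is a variant of the constrained $\mathrm{QLU}$ factorization with pivoting of \cite{MT2}, in which the pivoting is chosen so that the lower triangular factor lies in $\rL^\Lambda_+$. In dynamical terms, it says that $\cO$ is the disjoint union of the unstable manifolds of the Toda flow. We give a direct proof, so no result of \cite{MT2} is assumed.

\begin{theorem}\label{thm:detailed}
The maps $\Psi_\Lambda$ have the following properties.
\begin{enumerate}[\rm(1)]
\item (Pivoting) Each $X\in\cO$ equals $\Psi_\Lambda(L)$ for exactly one diagonal $\Lambda\in\cO$ and one $L\in\rL^\Lambda_+$.
\item (Linearity) The map
\[
\rL^\Lambda_+\longrightarrow\nn^\Lambda,\qquad L\mapsto Z=L^{-1}\Lambda L-\Lambda,
\]
is a bijection with polynomial inverse. The matrix $X=\Psi_\Lambda(L)$ belongs to $\cO_G$ if and only if $Z\in\nn^\Lambda\cap\rH$. In that case $X_{ba}$ is a positive multiple of $Z_{ba}$ for every corner $ab$ with $a<b$.
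\item (Filling) If $\Lambda$ is admissible and $ij$ is an edge of $G$, then $X_{ij}\neq0$ for some $X\in\cC^\Lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
\noindent\underline{Step 1: Pivoting.} We let $X$ act on row vectors. The \emph{pivot} of a nonzero vector is the position of its first nonzero entry. The nonzero vectors of a subspace $W$ have exactly $\dim W$ different pivots, which we call the pivots of $W$. If some vectors have distinct pivots, then the pivot of a nontrivial linear combination is the least pivot among the vectors that occur in it.

The equality $X=\Psi_\Lambda(L)$ means that $Q=LR^{-1}$ and $QX=\Lambda Q$, for some orthogonal $Q$ and some $R\in\rU$. Let $u_i$ be the rows of $R^{-1}$ and let $v_i$ be the rows of $Q$. For $L\in\rL^\Lambda_+$ these conditions read as follows.
\begin{enumerate}[(a)]
\item The pivot of $u_i$ is $i$, and the entry there is positive.
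\item The $v_i$ are orthonormal, and $v_iX=\lambda_iv_i$.
\item $v_i=u_i+\sum_{j<i,\ \lambda_j<\lambda_i}L_{ij}u_j$.
\end{enumerate}
For an eigenvalue $\theta$ of $X$, let $V_\theta$ be its eigenspace, and put
\[
W_\theta=\bigoplus_{\tau\leq\theta}V_\tau,\qquad W^-_\theta=\bigoplus_{\tau<\theta}V_\tau.
\]

To prove existence, let $\lambda_i$ be the least $\theta$ such that $i$ is a pivot of $W_\theta$. Each $\theta$ is chosen $\dim V_\theta$ times, so $\Lambda\in\cO$. We construct $u_i\in W_{\lambda_i}$ and $v_i$ by going through the eigenvalues in increasing order. When we reach $\theta$, the vectors $u_j$ with $\lambda_j<\theta$ form a basis of $W^-_\theta$.

For each $i$ with $\lambda_i=\theta$ choose $u_i\in W_\theta$ satisfying (a). These vectors complete a basis of $W_\theta$, so their orthogonal projections $v_i$ onto $V_\theta$ form a basis of $V_\theta$. Apply the Gram--Schmidt process to the $v_i$ in \emph{decreasing} order of $i$, and perform the same operations on the $u_i$. Each $u_i$ is replaced by a positive multiple of itself plus vectors with larger pivots. So (a) is preserved, and now (b) holds. Since $v_i-u_i\in W^-_\theta$, we can write
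\[
v_i=u_i+\sum_{\lambda_j<\theta}c_{ij}u_j.
\]
Absorb the terms with $j>i$ into $u_i$. The new $u_i$ still lies in $W_\theta$ and satisfies (a), and (c) holds with $L_{ij}=c_{ij}$.

To prove uniqueness, suppose that (a), (b) and (c) hold. The $v_i$ with $\lambda_i\leq\theta$ are a basis of $W_\theta$. By (c) and a dimension count, so are the $u_i$ with $\lambda_i\leq\theta$. Hence the pivots of $W_\theta$ are the $i$ with $\lambda_i\leq\theta$, and $X$ determines $\Lambda$. Moreover, $v_i$ is the projection of $u_i$ onto $V_{\lambda_i}$.

Let $u'_i$, $v'_i$, $L'$ be a second solution. Since $u'_i\in W_{\lambda_i}$ satisfies (a),
\[
u'_i=\sum_{k\geq i,\ \lambda_k\leq\lambda_i}c'_{ik}u_k,\quad c'_{ii}>0,
\qquad\text{and so}\qquad
v'_i=\sum_{k\geq i,\ \lambda_k=\lambda_i}c'_{ik}v_k.
\]
The two orthonormal bases are thus related by an orthogonal matrix in $\rU$, which must be the identity. Both solutions have the same $Q$, and $L'=L$ by the uniqueness of the $\mathrm{LU}$ factorization $Q=LR^{-1}$.

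\medskip
\noindent\underline{Step 2: Linearity.} If $(i,k)$ and $(k,j)$ are ascents, then so is $(i,j)$. Hence $\nn^\Lambda$ is a nilpotent associative algebra and $\rL^\Lambda_+$ is a group. (This is what we gain by discarding the stable coordinates.) In particular,
\[
Z=L^{-1}[\Lambda,L]\in\nn^\Lambda.
\]
Conversely, let $Z\in\nn^\Lambda$ be given. For $L\in\rL^\Lambda_+$ both sides of the equation $[\Lambda,L]=LZ$ lie in $\nn^\Lambda$, and at an ascent $(i,j)$ the equation reads
\begin{equation}\label{eq:recursion}
(\lambda_i-\lambda_j)L_{ij}=Z_{ij}+\sum_{j<k<i}L_{ik}Z_{kj}.
\end{equation}
By induction on $i-j$ there is a unique solution, and it is polynomial in $Z$.

By \eqref{eq:two-conjugations} we have $X=R(\Lambda+Z)R^{-1}$. The remaining assertions in (2) follow from Proposition \ref{pro:corners}, applied to $R$ and to $R^{-1}$.

\medskip
\noindent\underline{Step 3: Filling.} Assume that $j<i$, and choose a maximal clique $[a,b]$ that contains the edge. Then
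\[
a\leq j<i\leq b,\qquad\lambda_a<\lambda_b,
\]
the last inequality because $\Lambda$ is admissible. We shall choose $L\in\rL^\Lambda_+$ such that the nonzero entries of $L-\I$ have both indices in $\{a,j,i,b\}$. The same is then true of $\kappa(L)-\I$ and of $X-\Lambda$, where $X=\Psi_\Lambda(L)$. These indices lie in a clique, so $X\in\cC^\Lambda$.

Let $E_{kl}$ be the matrix units, let $e_k$ be the standard basis vectors, and let $Q_k$ be the columns of $\kappa(L)$. Then $X_{ij}=Q_i^T\Lambda Q_j$. We write $\sim$ for equality up to a positive factor.

\begin{itemize}
\item \emph{Case 1}: $\lambda_j<\lambda_i$. Take $L=\I+E_{ij}$. Then
\[
Q_j\sim e_j+e_i,\qquad Q_i\sim-e_j+e_i,\qquad X_{ij}\sim\lambda_i-\lambda_j.
\]
\item \emph{Case 2}: $\lambda_a<\lambda_i\leq\lambda_j$. Here $a\neq j$. Take $L=\I+E_{ja}+E_{ia}$. Then
\[
Q_j\sim-e_a+2e_j-e_i,\qquad Q_i\sim-e_a+e_i,\qquad X_{ij}\sim\lambda_a-\lambda_i.
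\]
\item \emph{Case 3}: $\lambda_i\leq\lambda_j<\lambda_b$. Here $b\neq i$. Take $L=\I+E_{bj}+E_{bi}$. Then
\[
Q_j\sim e_j+e_b,\qquad Q_i\sim-e_j+2e_i+e_b,\qquad X_{ij}\sim\lambda_b-\lambda_j.
\]
\item \emph{Case 4}: none of the above. Then $\lambda_i\leq\lambda_a<\lambda_b\leq\lambda_j$, so $a\neq j$ and $b\neq i$. Take $L=\I+E_{ja}+E_{ba}+E_{bi}$. Then
\[
Q_j\sim-e_a+2e_j-e_b,\qquad Q_i\sim-e_a+2e_i+e_b,\qquad X_{ij}\sim\lambda_a-\lambda_b.
\]
\end{itemize}
In each case the positions used in $L$ are ascents, and $X_{ij}\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cells}]
By item (1) of Theorem \ref{thm:detailed} the cells partition $\cO_G$. By items (1) and (2), the assignment $Z\mapsto L\mapsto\Psi_\Lambda(L)$ is a real analytic bijection
\[
\nn^\Lambda\cap\rH\longrightarrow\cC^\Lambda.
\]
Its domain is a vector space, with one coordinate for each edge that is an ascent.

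If $\Lambda$ is not admissible, then some corner position $(b,a)$ is not an ascent. Thus $Z_{ba}=0$, and by item (2) the entry $X_{ba}$ vanishes on the whole cell.

If $\Lambda$ is admissible, then by item (3) the entry $X_{ij}$ of each edge is a nonzero analytic function on $\nn^\Lambda\cap\rH$. Its zero set is closed and has empty interior. There are finitely many edges, so $\cS(G)\cap\cC^\Lambda$ is dense in $\cC^\Lambda$. It is open there because it is defined by the nonvanishing of entries.
\end{proof}

The proof is an algorithm. Arrange $\sigma$ increasingly along the chains, choose a generic $Z\in\nn^\Lambda\cap\rH$, solve \eqref{eq:recursion}, and compute one $\mathrm{QR}$ factorization. Every matrix in $\cS(G)$ with spectrum $\sigma$ comes from exactly one pair $(\Lambda,Z)$.

\subsection{The strong spectral property}\label{ssec:ssp}

For staircases the SSP has a one-sided form. Let
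\[
\pp=\{P\in\R^{n\times n}\,|\,P_{ij}=0\text{ unless }i\prec j\}.
\]

\begin{proposition}\label{pro:one-sided}
A matrix $X\in\cS(G)$ has the SSP if and only if no nonzero $P\in\pp$ commutes with $X$.
\end{proposition}

\begin{proof}
The symmetric matrices that vanish on the diagonal and on the edges are the sums $P+P^T$ with $P\in\pp$, and
\[
[X,P+P^T]=[X,P]-[X,P]^T.
\]
So it suffices to check that $[X,P]$ is strictly upper triangular. Let $i\geq j$. If $P_{kj}\neq0$, then $k\prec i$ by \eqref{eq:order}, and $X_{ik}=0$. If $P_{ik}\neq0$, then $j\prec k$, and $X_{kj}=0$. Hence $(XP)_{ij}=(PX)_{ij}=0$.
\end{proof}

We shall compare the centralizer of $X$ with that of the nilpotent matrix formed by its corner entries. This is the familiar degeneration of a semisimple conjugacy class to a nilpotent one, carried out with a grading adapted to $G$.

\begin{proof}[Proof of Theorem \ref{thm:ssp}]
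\noindent\underline{Step 1: A grading.} There are real numbers $w_1<\cdots<w_n$ such that, for $i<j$,
\begin{equation}\label{eq:weights}
w_j-w_i>1\Longleftrightarrow i\prec j,\qquad
w_j-w_i=1\Longleftrightarrow ij\text{ is a corner}.
\end{equation}
We choose them in order, starting with $w_1=0$. For $j>1$, let $\ell$ be the least vertex equal or adjacent to $j$. If $\ell=j$, take $w_j>w_{j-1}+1$. Suppose that $\ell<j$. Then either $\ell=j-1$, or $\ell$ and $j-1$ span an edge that is not a corner. In both cases $w_{j-1}<w_\ell+1$. If $\ell j$ is a corner, put $w_j=w_\ell+1$. Otherwise take $w_j$ smaller than $w_\ell+1$, but larger than $w_{j-1}$ and than $w_i+1$ for all $i<\ell$. These choices satisfy \eqref{eq:weights}.

Give $E_{ij}$ the degree $w_i-w_j$. This grades the algebra of matrices, and $\pp$ is the sum of the components of degree less than $-1$. Every $X\in\cS(G)$ has the form
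\[
X=N+(\text{terms of degree less than }1),\qquad N=\sum_sX_{b_sa_s}E_{b_sa_s},
\]
where $N$ is homogeneous of degree $1$.

Let $\zz(\cdot)$ denote the centralizer in $\R^{n\times n}$. The \emph{leading term} of a nonzero matrix is its nonzero component of highest degree. If $P$ commutes with $X$, then its leading term commutes with $N$.

\medskip
\noindent\underline{Step 2: The centralizer of $N$.} The corner entries of $X$ are nonzero. After rescaling the vectors $e_i$, the matrix $N$ sends each of them to the next one in its chain, and it kills the last one. So the chains are the Jordan blocks of $N$, and $\zz(N)$ has the following standard basis. For each ordered pair of chains
\[
C=\{c_1<\cdots<c_k\},\qquad D=\{d_1<\cdots<d_l\},
\]
and each integer $r$ with $\max(0,l-k)\leq r<l$, take the map that sends $e_{c_t}$ to $e_{d_{t+r}}$ for $t\leq l-r$, and kills all the other $e_i$. The pair contributes $\min(k,l)$ elements. In the notation of \eqref{eq:conjugate},
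\begin{equation}\label{eq:dimension}
\dim\zz(N)=\sum_t(\nu'_t)^2.
\end{equation}

The map just described is homogeneous of degree $w_{d_1}-w_{c_1}+r$. For given $C$ and $D$ the least of these degrees is
\[
\max(w_{d_1}-w_{c_1},\,w_{d_l}-w_{c_k}).
\]
By \eqref{eq:weights}, this is less than $-1$ exactly when $D$ precedes $C$. Therefore $\zz(N)\cap\pp\neq0$ if and only if some chain precedes another one.

\medskip
\noindent\underline{Step 3: Conclusion.} Suppose that no chain precedes another one. A nonzero element of $\zz(X)\cap\pp$ would have its leading term in $\zz(N)\cap\pp=0$. By Proposition \ref{pro:one-sided}, every $X\in\cS(G)$ has the SSP.

Suppose now that some chain precedes another one. By Theorem \ref{thm:main} there are matrices $X\in\cS(G)$ with multiplicities $\nu'_t$. For any such $X$, formula \eqref{eq:dimension} gives $\dim\zz(X)=\dim\zz(N)$. The associated graded space of $\zz(X)$ has the same dimension as $\zz(X)$ and lies in $\zz(N)$, so it equals $\zz(N)$. That is, every nonzero homogeneous element of $\zz(N)$ is the leading term of some $P\in\zz(X)$. By Step 2 we can take this element of degree less than $-1$. Then $P\in\pp$, and $X$ does not have the SSP.
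\end{proof}

If no chain precedes another one, the inequalities \eqref{eq:majorization} therefore also describe the spectra realized with the SSP. In general, those spectra are governed by a packing problem.

\begin{proposition}\label{pro:hard}
Let $G$ be a clique path whose cliques have $\beta_1+2,\dots,\beta_m+2$ vertices. Let $\sigma$ have exactly $m+1$ distinct values $\theta$, with multiplicities $\mu(\theta)$. Then $\sigma$ is the spectrum of a matrix in $\cS(G)$ with the SSP if and only if each $\theta$ can be assigned to a clique in such a way that
\[
\sum_{\theta\text{ assigned to clique }s}(\mu(\theta)-1)=\beta_s,\qquad s=1,\dots,m.
\]
Deciding whether this is possible is NP-complete.
\end{proposition}

\begin{proof}
Let $1=z_0<z_1<\cdots<z_m=n$ be the long chain. We call the other vertices \emph{inner}, so that the clique $[z_{s-1},z_s]$ has $\beta_s$ inner vertices.

Suppose that an assignment exists. Let $X_0$ be the direct sum of a Jacobi matrix $J$ on the long chain, whose eigenvalues are the $m+1$ values $\theta$, and a diagonal matrix that places $\mu(\theta)-1$ copies of each $\theta$ on inner vertices of its clique. Let $P\in\pp$ commute with $X_0$.
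\begin{itemize}
\item The block of $P$ on the long chain commutes with $J$, which has simple spectrum, so it is symmetric. It is also strictly upper triangular, so it is zero.
\item The row or column of $P$ at an inner vertex, restricted to the long chain, lies in an eigenspace of $J$. Its first or last entry vanishes, so it is zero.
\item Inner vertices $i\prec j$ lie in different cliques and carry different eigenvalues, so $P_{ij}=0$.
\end{itemize}
Thus $P\mapsto[X,P]$ is injective on $\pp$ for $X=X_0$, and hence for all nearby $X$. The corner entries of $X_0\in\cO_G$ are nonzero, so by Theorem \ref{thm:cells} it is a limit of matrices in $\cS(G)\cap\cO$. By Proposition \ref{pro:one-sided}, those close to $X_0$ have the SSP.

Conversely, let $X\in\cS(G)\cap\cO$ have the SSP. For $0\leq s\leq m$, let $\alpha_s(\theta)$ and $\gamma_s(\theta)$ be the dimensions of the spaces of $\theta$-eigenvectors supported on $\{i<z_s\}$ and on $\{i>z_s\}$, respectively. We claim that
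\begin{equation}\label{eq:three}
\alpha_s(\theta)+\gamma_s(\theta)\geq\mu(\theta)-1,\qquad
\sum_\theta\alpha_s(\theta)\leq\sum_{t\leq s}\beta_t,\qquad
\sum_\theta\gamma_s(\theta)\leq\sum_{t>s}\beta_t.
\end{equation}

Let $u$ be a $\theta$-eigenvector that vanishes at $z=z_s$, and let $u^-$ be its part to the left of $z$. No edge joins the two sides of $z$, so $(X-\theta\I)u^-=c(u)e_z$ for a linear form $c$. If $c(u)=0$, then both parts of $u$ lie in the eigenspace. Pairing with any $\theta$-eigenvector $u'$ gives $c(u)u'_z=0$. So either $c$ is zero, or the whole eigenspace vanishes at $z$. In both cases the conditions $u_z=0$ and $c(u)=0$ cut out a subspace of codimension at most one. This proves the first inequality.

The eigenvectors supported to the left of $z_s$ span an invariant subspace of dimension $\sum_\theta\alpha_s(\theta)$. If a vector $u$ in it had its last nonzero entry at some $z_t$, then $Xu$ would have its last nonzero entry at $z_{t+1}$, and by iterating we would reach $z_s$. Hence last nonzero entries occur only at inner vertices. This proves the second inequality, and the third is its mirror image.

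Since $\sum_\theta(\mu(\theta)-1)=n-m-1=\sum_t\beta_t$, equality holds throughout \eqref{eq:three}. If $u$ and $u'$ were nonzero $\theta$-eigenvectors supported on opposite sides of $z_s$, then $uu'^T+u'u^T$ would violate the SSP. Therefore $\alpha_s(\theta)$ is either $0$ or $\mu(\theta)-1$. It is nondecreasing in $s$, and $\alpha_m(\theta)=\mu(\theta)-1$ because $\gamma_m(\theta)=0$. Assign $\theta$ to the first $s\geq1$ with $\alpha_s(\theta)=\mu(\theta)-1$. By the second equality in \eqref{eq:three}, the first $s$ cliques receive a total of $\beta_1+\cdots+\beta_s$ for every $s$, as required.

The problem is clearly in NP. Given $3k$ positive integers $x_i$ with sum $kB$, written in unary, it is NP-complete to decide whether they can be split into $k$ groups of sum $B$; this contains \textsc{3-Partition} \cite{GJ}. To encode it, take multiplicities $x_i+1$ and $m=3k-1$ cliques, of which $k$ have $\beta_s=B$ and the others have $\beta_s=0$.
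\end{proof}

By Corollary \ref{cor:families}, every spectrum in Proposition \ref{pro:hard} is realized once the SSP is dropped. We leave open the description of the spectra that a general unit interval graph realizes with the SSP.

\subsection{Hermitian matrices}\label{ssec:hermitian}

Theorem \ref{thm:main} holds unchanged if $\cS(G)$ and $\cS(F)$ are defined with complex or quaternionic Hermitian matrices. Since $F$ is itself a unit interval graph with the same chain sizes, it is enough to check that (i) is equivalent to $(*)$. Real symmetric matrices are Hermitian, so $(*)$ is sufficient.

For necessity we used only Proposition \ref{pro:corners} and Steps 1 and 2 of the proof of Theorem \ref{thm:detailed}. These rest on the spectral theorem, row reduction and the Gram--Schmidt process. They remain valid when transposes are replaced by conjugate transposes and scalars act on row vectors from the left, because the entries of $\Lambda$ and the diagonal entries of $R$ are real. Hence a Hermitian matrix with graph $G$ equals $R(\Lambda+Z)R^{-1}$, where $Z$ is supported on the ascents of $\Lambda$ and has nonzero corner entries. Therefore $\Lambda$ is admissible, and $(*)$ holds.

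\end{document}
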